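\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{princ}[thm]{Principle}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\FIVE}{\Pi^1_1\text{-}\mathsf{CA}_0}
\newcommand{\BNC}{\mathsf{BNC}}
\newcommand{\BNCt}{\mathsf{BNC}_{\mathsf{tree}}}
\newcommand{\KT}{\mathsf{KT}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\es}{\langle\rangle}

\begin{document}
\title[Kaplansky's test problems and Reverse Mathematics]{Kaplansky's test problems, numerical choice, and Reverse Mathematics}
\author{Claude}
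\date{Autonomous unpublished manuscript}
\keywords{abelian $p$-groups, Ulm's theorem, numerical choice, Reverse Mathematics}
\subjclass[2020]{Primary: 03B30, 03F35; Secondary: 20K10, 03D45}

\begin{abstract}
Ulm's theory classifies the countable torsion abelian groups by invariants indexed by ordinals. It has the following well-known consequences, in which no ordinals appear.
\begin{center}
\emph{Countable torsion abelian groups $G$ and $H$ are isomorphic if each is isomorphic to a direct summand of the other, and also if $G\oplus G\cong H\oplus H$.}
\end{center}
These statements answer Kaplansky's first two test problems, and Friedman and Simpson asked for their logical strength. We show that each is equivalent to $\ATR$ over $\RCA$, and remains so when restricted to reduced $p$-groups for a fixed prime $p$. In fact, if $\ATR$ fails, then some countable reduced $p$-group is isomorphic to its cube but not to its square. The reversal rests on the recent observation of Sanders and Taranovsky that bounded numerical choice for $\Pi^1_1$-formulas implies $\ATR$.
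\end{abstract}
\maketitle

\section{Introduction}
\subsection{Aim and motivation}
Kaplansky \cite{kap} suggested that a structure theory for a class of abelian groups should be judged by whether it decides certain simple questions, the \emph{test problems}. The first two ask if the following hold for all $G,H$ in the class.
\begin{equation}\tag{$\KT_1$}
\begin{array}{c}
\textit{If each of $G$ and $H$ is isomorphic to a direct summand}\\
\textit{of the other, then $G\cong H$.}
\end{array}
\end{equation}
\begin{equation}\tag{$\KT_2$}
\textit{If $G\oplus G\cong H\oplus H$, then $G\cong H$.}
\end{equation}
Both statements fail for uncountable $p$-groups (\cite{crawley, corner}). Both hold for countable torsion groups: one splits off the divisible part, computes the Ulm invariants of the remainder by transfinite recursion, and applies Ulm's theorem.

Since neither statement mentions ordinals, one may ask if this detour is necessary. \emph{Reverse Mathematics} (RM for short; see \cite{simpson}) makes the question precise. The strength of these corollaries of Ulm's theorem is one of the open problems collected by Friedman and Simpson in \cite{FS}. The textbook proof was analysed by Friedman, Simpson, and Smith (\cite{FSS}; see also \cite[V.7 and VI.4]{simpson}), with the following outcome.
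\begin{itemize}
\item[(i)] For countable reduced $p$-groups the proof goes through in $\ATR$. The existence of Ulm resolutions is equivalent to this system.
\item[(ii)] For arbitrary countable torsion groups the proof goes through in $\FIVE$. The decomposition into a divisible and a reduced part is equivalent to this stronger system.
\end{itemize}
These reversals concern steps of one proof, and give no lower bound for $\KT_1$ or $\KT_2$. We settle the problem as follows.
\begin{itemize}
\item Over $\RCA$, each of $\KT_1$ and $\KT_2$ for countable torsion groups is equivalent to $\ATR$. The same holds for countable reduced $p$-groups, for any fixed prime $p$ (Theorem \ref{main}).
\item If $\ATR$ fails, then for every prime $p$ and every $r\geq1$ there is a countable reduced $p$-group $G$ such that $G^a\cong G^b$ exactly when $a\equiv b \pmod r$, where $a,b\geq 1$ (Corollary \ref{period}).
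\item Some computable $p$-group $G$ is computably isomorphic to $G^3$, but not hyperarithmetically isomorphic to $G^2$ (Corollary \ref{comp}).
\end{itemize}

The closest earlier work is due to Friedman (\cite{fom, ulm}) and to Greenberg and Montalb\'an (\cite{GM}), who obtain $\ATR$ from other consequences of Ulm theory, such as comparability and well-quasi-ordering under embeddability. Such statements let one compare groups that are not related in advance. The difficulty with $\KT_1$ and $\KT_2$ is that their hypotheses already supply maps in both directions. These maps have to be constructed in the base theory, while every isomorphism has to be complicated.

Our starting point is the theorem of Sanders and Taranovsky \cite{ST} that $\ATR$ follows from the existence of mere \emph{upper bounds} for numerical witnesses of $\Pi^1_1$-formulas. They read off such bounds from a continuous function that dominates a Riemann integrable one. We read them off from a group isomorphism. This is the main contribution of the paper and occupies Section \ref{lower}. The matching upper bound and the equivalences are in Section \ref{upper}. Further ideas from the literature are credited where they are used.

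\subsection{Preliminaries and definitions}
\subsubsection{On second-order arithmetic}
We use the systems $\RCA$, $\ACA$, and $\ATR$ as presented in \cite{simpson}, together with the following results from that book.
\begin{itemize}
\item[(F1)] Over $\RCA$, the system $\ACA$ is equivalent to the statement that every injection $\N\to\N$ has a range (III.1.3).
\item[(F2)] In $\ACA$, for any $\Sigma^1_1$-formula $\psi(n,m)$ there is a double sequence of trees $S_{n,m}$, computable from the set parameters, such that $\psi(n,m)$ holds if and only if $S_{n,m}$ has a path (V.1.4).
\item[(F3)] In $\ACA$, no $\Sigma^1_1$-formula, with or without parameters, defines the class of well-orders (V.1.9).
\item[(F4)] Over $\ACA$, the system $\ATR$ is equivalent to the statement that the Turing jump can be iterated along any well-order, starting from any set (VIII.3.15).
\item[(F5)] The system $\ATR$ proves the $\Sigma^1_1$-axiom of choice (V.8.3).
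\end{itemize}

\subsubsection{Groups}
From now on, \emph{group} means countable abelian group, coded as in \cite[III.6]{simpson}. We write $G^a$ for the direct sum of $a$ copies of $G$, and $G[p]$ for $\{x\in G:px=0\}$. A group $G$ is isomorphic to a direct summand of $H$ if and only if there are homomorphisms $\alpha:G\to H$ and $\beta:H\to G$ with $\beta\alpha=\mathrm{id}_G$.

We call a $p$-group \emph{reduced} if it has no sequence $(x_n)_{n\in\N}$ with $x_0\neq0$ and $px_{n+1}=x_n$ for all $n$. In $\RCA$, such a group has no non-trivial divisible subgroup, and in $\ACA$ the converse holds. Our results are therefore valid for either definition.

\subsubsection{Trees}
A \emph{tree} is a non-empty subset of $\N^{<\N}$ closed under initial segments. It is \emph{well-founded} if it has no infinite path. We write $\sigma*\tau$ for concatenation and $\sigma{\restriction} j$ for the initial segment of length $j$. The \emph{children} of a node $\sigma$ are the nodes of the form $\sigma*\langle n\rangle$.

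\begin{defi}
Let $X$, $Y$, and $X_n$ be trees.
\begin{enumerate}
\item A \emph{morphism} $X\to Y$ is a map that preserves lengths and the initial segment relation. We write $X\preceq Y$ if there is one.
\item For $\sigma\in X$, we put $X/\sigma:=\{\tau:\sigma*\tau\in X\}$.
\item For $c\in\N$, the tree $X+c$ consists of the initial segments of the sequences $0^c*\tau$ with $\tau\in X$. Here $0^c$ is the sequence of $c$ zeros.
\item The tree $\bigsqcup_nX_n$ consists of $\es$ and all $\langle n\rangle*\tau$ with $\tau\in X_n$. The index set may be finite. We put $X+\omega:=\bigsqcup_{j\in\N}(X+j)$.
\item The tree $X\times Y$ consists of the pairs $(\sigma,\tau)$ with $\sigma\in X$, $\tau\in Y$, and $|\sigma|=|\tau|$, coded as sequences of pairs.
\end{enumerate}
\end{defi}
The operations in (b)--(d) preserve well-foundedness, and $X\times Y$ is well-founded if $Y$ is. Morphisms can be composed, and $X\preceq Y$ implies $X+c\preceq Y+c$.

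\begin{lem}[$\RCA$]\label{basic}
The following hold. In items \textup{(a)--(d)}, the asserted morphisms and indices are computed uniformly from the given data.
\begin{enumerate}
\item We have $X/\sigma\preceq X$, and $X+c\preceq X+d\preceq X+\omega$ for $c\leq d$.
\item If $X+(e+c)\preceq Y+c$, then $X+e\preceq Y$.
\item We have $Y_m+1\preceq\bigsqcup_nY_n$ for all $m$. If $X+1\preceq\bigsqcup_nY_n$, then $X\preceq Y_m$ for some $m$.
\item We have $X\times Y\preceq X$ and $X\times Y\preceq Y$. Given a path through $X$, we have $Y\preceq X\times Y$.
\item If $X$ is well-founded and $X+c\preceq X+d$, then $c\leq d$.
\end{enumerate}
\end{lem}
\begin{proof}
A morphism $f:X\to Y$ induces morphisms $X/\sigma\to Y/f(\sigma)$. This gives (b) and the second part of (c). The first part of (c) and item (d) are immediate. The map $\tau\mapsto(\sigma*\tau){\restriction}|\tau|$ is a morphism $X/\sigma\to X$, and the rest of (a) consists of special cases.

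For (e), suppose $c>d$. By (a) and (b) there is a morphism $f:X+1\to X$. Put $\tau_0:=\es$ and $\tau_{l+1}:=f(\langle0\rangle*\tau_l)$. By induction, $\tau_l$ has length $l$ and is an initial segment of $\tau_{l+1}$. Hence $X$ has a path.
\end{proof}

\section{From the test problems to numerical choice}\label{lower}
\subsection{Introduction}
The principle $\BNC$ of \emph{bounded numerical choice} from \cite{ST} is the scheme
\[
(\forall n)(\exists l)\varphi(n,l)\to(\exists g\in\N^\N)(\forall n)(\exists l\leq g(n))\varphi(n,l)\qquad(\varphi\in\Pi^1_1).
\]
We work with a special case. An \emph{instance} is a double sequence of trees $\bS=(S_{n,m})_{n,m\in\N}$ such that for each $n$, the tree $S_{n,m}$ is well-founded for all sufficiently large $m$. A \emph{bound} for $\bS$ is a function $g\in\N^\N$ such that $S_{n,m}$ is well-founded whenever $m\geq g(n)$.
\begin{princ}[$\BNCt$]
Every instance has a bound.
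\end{princ}
The reversal has the following steps.
\begin{itemize}
\item The principle $\BNCt$ implies $\ATR$ (Section \ref{sbound}).
\item An instance yields finitely many well-founded trees such that any morphism between two of them computes a bound (Section \ref{strees}).
\item These trees yield a reduced $p$-group in which each endomorphism either computes such a morphism or respects a prescribed module structure (Section \ref{sgroups}).
\item For a suitable module, no isomorphism between the group and its square can respect this structure (Sections \ref{sleavitt} and \ref{sreversal}).
\end{itemize}

\subsection{Bounds and transfinite recursion}\label{sbound}
The argument in this section is that of Sanders and Taranovsky for $\BNC\to\ATR$ (\cite[\S2.2]{ST}). We include it to verify that $\BNCt$ suffices.

Let $Z$ be a set and let $L$ be a linear order. For $Y\subseteq L\times\N$ and $a\in L$, put $Y^a:=\{(b,e)\in Y:b<_La\}$. We say that $Y$ is \emph{correct at $a$} if for all $e$, we have $(a,e)\in Y$ exactly when the $e$-th Turing machine halts with oracle $Z\oplus Y^a$. A \emph{jump hierarchy} along $L$ over $Z$ is a set that is correct at every $a\in L$.

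\begin{lem}[$\ACA$]\label{jump}
Let $Z$ be a set and let $L$ be a well-order. There is an instance, computable from $Z\oplus L$, such that for any bound $g$, the set $Z\oplus L\oplus g$ computes a jump hierarchy along $L$ over $Z$.
\end{lem}
\begin{proof}
Let $\psi(n,m)$ be the following $\Sigma^1_1$-formula: $n$ codes a pair $(a,e)\in L\times\N$, and there is $X$, correct at all $b<_La$, such that machine $e$ with oracle $Z\oplus X^a$ halts in exactly $m$ steps. All sets $X$ that are correct at all $b<_La$ have the same part $X^a$, as one sees by considering the least column in which two of them differ. So for each $n$ there is at most one $m$ with $\psi(n,m)$, and the trees provided by (F2) form an instance.

Let $g$ be a bound. For each $(a,e)\in L\times\N$, consider the following condition on $Y\subseteq L\times \N$:
\begin{equation}\label{clock}
(a,e)\in Y\leftrightarrow\text{machine $e$ with oracle $Z\oplus Y^a$ halts in fewer than $g(a,e)$ steps}.
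\end{equation}
Each condition involves only finitely many bits of $Y$, and its right-hand side involves only columns below $a$. Any finitely many conditions can therefore be met: start from the empty set and treat them in increasing order of $a$. By weak K\"onig's lemma, some $Y$ meets all of them.

Any such $Y$ is a jump hierarchy. Otherwise, let $a$ be least such that $Y$ is not correct at $a$. By \eqref{clock}, some machine $e$ halts with oracle $Z\oplus Y^a$ in exactly $m$ steps, where $m\geq g(a,e)$. Then $Y$ witnesses $\psi((a,e),m)$, contradicting the choice of $g$. Since jump hierarchies along $L$ are unique, $Y$ is the only member of a class in Cantor space that is $\Pi^0_1$ in $Z\oplus L\oplus g$. It is therefore computable from this set.
\end{proof}

\begin{thm}[$\RCA$]\label{bnc}
The principle $\BNCt$ implies $\ATR$.
\end{thm}
\begin{proof}
Let $f:\N\to\N$ be injective. Put $S_{n,m}:=\{0^c:c\in\N\}$ if $f(m)=n$, and $S_{n,m}:=\{\es\}$ otherwise. This is an instance. If $g$ is a bound, then $n$ is in the range of $f$ if and only if $(\exists m<g(n))(f(m)=n)$. We obtain $\ACA$ by (F1), and then $\ATR$ by Lemma \ref{jump} and (F4).
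\end{proof}

\subsection{Trees that are hard to compare}\label{strees}
It is known that comparability statements for well-orders and well-founded trees have the strength of $\ATR$ (\cite{FH, shore, GM}). We need an effective version over $\RCA$, for which numerical choice provides a short direct proof. The idea is to let the index of an ill-founded tree contribute to the finite part of the rank of a well-founded tree. A morphism may overestimate this rank, but an overestimate is all that $\BNCt$ asks for.

Fix an instance $\bS$. First of all, let $P_n$ be the tree of attempts to build paths through infinitely many of the trees $S_{n,m}$. Its nodes are the sequences $\langle u_1,\dots,u_l\rangle$ in which each $u_j$ codes a list of pairs $(m_i,\sigma_{i,j})_{i<j}$, subject to these conditions:
\begin{itemize}
\item the number $m_i$ does not depend on $j$ and satisfies $m_i\geq i$;
\item $\sigma_{i,j}$ is a node of $S_{n,m_i}$ of length $j$, and $\sigma_{i,j+1}$ extends $\sigma_{i,j}$ if $j<l$.
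\end{itemize}
A path through $P_n$ would give a path through $S_{n,m_i}$ for every $i$. Hence $P_n$ is well-founded. Moreover, for any tree $X$:
\begin{equation}\label{bundle}
\text{a sequence of morphisms $f_i:X\to S_{n,m_i}$ with $m_i\geq i$ yields $X\preceq P_n$.}
\end{equation}
Indeed, send $\tau\in X$ to the node of length $|\tau|$ given by $\sigma_{i,j}:=f_i(\tau{\restriction}j)$.

Secondly, we define the following trees, all of which are well-founded:
\begin{gather*}
C:=\textstyle\bigsqcup_nP_n,\qquad B:=C+\omega,\qquad A:=B+\omega,\\
R_n:=\textstyle\bigsqcup_m\big((S_{n,m}\times B)+m\big),\qquad R:=\bigsqcup_{(n,j)}(R_n+j).
\end{gather*}
In the next two proofs we use items (a)--(d) of Lemma \ref{basic} without comment.

\begin{lem}[$\RCA$]\label{two}
Let $c,d\in\N$.
\begin{enumerate}
\item If $A+c\preceq R+d$, then $c\leq d$.
\item Any morphism $R\to A+d$ computes, together with $\bS$, a bound for $\bS$.
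\end{enumerate}
\end{lem}
\begin{proof}
For (a), suppose $c>d$. Then $A+1\preceq R$, so we may fix $n$, $j$, and a morphism $f:A\to R_n+j$. For every $i$ we have $B+(i+1+j)\preceq A\preceq R_n+j$ and hence $B+(i+1)\preceq R_n$. This gives a number $m_i$ with
\[
B+i\preceq(S_{n,m_i}\times B)+m_i.
\]
Projecting to the second factor, we get $B+i\preceq B+m_i$, so $m_i\geq i$ by Lemma \ref{basic}(e). Projecting to the first factor, we get
\[
C+m_i\preceq B\preceq B+i\preceq S_{n,m_i}+m_i,
\]
and thus a morphism $f_i:C\to S_{n,m_i}$. Both $m_i$ and $f_i$ are computed from $f$ and $\bS$ uniformly in $i$, so the sequence $(m_i,f_i)_{i\in\N}$ exists. Now \eqref{bundle} yields $P_n+1\preceq C\preceq P_n$, which contradicts Lemma \ref{basic}(e).

For (b), we have $R_n+(1+d)\preceq R\preceq A+d$, and hence $R_n+1\preceq A$, uniformly in $n$. As $A=\bigsqcup_j(B+j)$, we can compute a number $g(n)$ with $R_n\preceq B+g(n)$. If $S_{n,m}$ has a path, then
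\[
B+(m+1)\preceq(S_{n,m}\times B)+(m+1)\preceq R_n\preceq B+g(n),
\]
and $m<g(n)$ follows from Lemma \ref{basic}(e). So $g$ is a bound.
\end{proof}

\begin{thm}[$\RCA$]\label{anti}
Let $\bS$ be an instance and let $k\in\N$. There is a sequence of well-founded trees $T_0,\dots,T_{k-1}$, computable from $\bS$, such that any morphism $T_i\to T_j$ with $i\neq j$ computes, together with $\bS$, a bound for $\bS$.
\end{thm}
\begin{proof}
Put $T_i:=(R+i)\sqcup(A+(2k-i))$ and consider a morphism $T_i\to T_j$ with $i\neq j$. It maps each of $R+i$ and $A+(2k-i)$ into one of $R+j$ and $A+(2k-j)$. Since $2k-i>j$, Lemma \ref{two}(a) rules out $A+(2k-i)\preceq R+j$. So $A+(2k-i)\preceq A+(2k-j)$, and Lemma \ref{basic}(e) gives $j<i$. The same item now rules out $R+i\preceq R+j$. We are left with $R\preceq R+i\preceq A+(2k-j)$, and Lemma \ref{two}(b) applies.
\end{proof}

\subsection{From trees to groups}\label{sgroups}
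We combine two classical devices: the construction of $p$-groups from trees (\cite{CH}) and the encoding of linear maps by distinguished subspaces (\cite{brenner}). The overall plan, namely to refute the test problems by controlling an endomorphism ring, is Corner's (\cite{corner}). Corner's $p$-groups are necessarily uncountable. In our setting, the control comes from a lack of morphisms between trees.

Fix a prime $p$, a number $k\geq3$, well-founded trees $T_0,\dots,T_{k-1}$, and a divisible $p$-group $E$ with endomorphisms $\rho_3,\dots,\rho_{k-1}$. We refer to these as \emph{the data}. Put $\rho_1:=0$ and $\rho_2:=\mathrm{id}_E$, and define
\[
D:=E\oplus E,\qquad D_0:=\{0\}\oplus E,\qquad D_i:=\{(e,\rho_i(e)):e\in E\}\quad(1\leq i<k).
\]
Each $D_i$ is a subgroup of $D$ isomorphic to $E$, and is therefore divisible.

\begin{defi}\label{G}
Let $T:=\bigsqcup_{i<k}T_i$. The group $G$ consists of the finitely supported functions $x:T\to D$, under pointwise addition, such that
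\begin{itemize}
\item[(G1)] $x(t)\in D_{t(0)}$ for all $t\in T$ other than $\es$, and
\item[(G2)] $p\cdot x(s)=\sum_{t\text{ a child of }s}x(t)$ for all $s\in T$.
\end{itemize}
For $v\in D[p]$, let $\widehat v\in G$ have value $v$ at $\es$ and value $0$ elsewhere.
\end{defi}
A finitely supported function is coded by its restriction to its support. Condition (G2) only needs to be checked at the nodes of the support and their parents. Hence $G$ is a $p$-group that is computable from the data.

An endomorphism $\Phi$ of $G$ is called \emph{tame} if for all $i<k$ and $v\in D_i[p]$, there is $w\in D_i[p]$ with $\Phi(\widehat v)=\widehat w$.

\begin{thm}[$\RCA$]\label{tame}
The group $G$ is reduced, and every endomorphism $\Phi$ of $G$ satisfies the following.
\begin{enumerate}
\item If $\Phi$ is not tame, then $\Phi$ and the data compute a morphism $T_i\to T_j$ for some $i\neq j$.
\item If $\Phi$ is tame, there is a unique endomorphism $\Phi^*$ of $E[p]$ such that
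\begin{equation}\label{star}
\Phi\big(\widehat{(e,e')}\big)=\widehat{(\Phi^*e,\Phi^*e')}\qquad\text{for all }e,e'\in E[p].
\end{equation}
Moreover, $\Phi^*$ commutes with each $\rho_i$ on $E[p]$.
\end{enumerate}
\end{thm}
\begin{proof}
For a tree $X$, an \emph{$X$-family} is a family $(z_\tau)_{\tau\in X}$ in $G$ such that $pz_{\tau'}=z_\tau$ whenever $\tau'$ is a child of $\tau$. We first establish the following claim.
\begin{quote}
\emph{Let $(z_\tau)_{\tau\in X}$ be an $X$-family, let $N$ be a subgroup of $D$, and let $s\in T$ satisfy $z_{\es}(s)\notin N$. Then one can compute a morphism $f:X\to T/s$ with $z_\tau(s*f(\tau))\notin N$ for all $\tau\in X$.}
\end{quote}
We define $f$ by primitive recursion, starting with $f(\es):=\es$. Suppose that $t=s*f(\tau)$ satisfies $z_\tau(t)\notin N$, and let $\tau'$ be a child of $\tau$. By (G2), the element $z_\tau(t)=p\cdot z_{\tau'}(t)$ is the sum of the values of $z_{\tau'}$ at the children of $t$. So there is a least $n$ with $t*\langle n\rangle\in T$ and $z_{\tau'}(t*\langle n\rangle)\notin N$. We put $f(\tau'):=f(\tau)*\langle n\rangle$, and the claim follows.

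Suppose that $G$ is not reduced. Then there is an $X$-family with $z_{\es}\neq0$ for the tree $X=\{0^c:c\in\N\}$. The claim with $N=\{0\}$ yields a path through $T$, which is impossible.

For (a), fix $i<k$ and $v\in D_i[p]$ witnessing that $\Phi$ is not tame. Since $D_i$ is divisible, we can compute a sequence $(v_l)_{l\in\N}$ in $D_i$ with $v_0=v$ and $pv_{l+1}=v_l$. Let $X$ consist of $\es$ and all $t\in T$ with $t(0)=i$, so that $X$ is a copy of $T_i+1$. For $t\in X$ and $s\in T$ put
\[
x_t(s):=\begin{cases}v_{|t|-|s|}&\text{if $s$ is an initial segment of $t$, possibly $t$ itself},\\0&\text{otherwise}.\end{cases}
\]
Condition (G1) holds for $x_t$ because all $v_l$ lie in $D_i$. Condition (G2) holds at $t$ because $pv_0=0$, at the proper initial segments of $t$ because $pv_{l+1}=v_l$, and trivially elsewhere. The same two equations show that $(x_t)_{t\in X}$ is an $X$-family, and $x_{\es}=\widehat v$. Hence $z_t:=\Phi(x_t)$ defines an $X$-family with $z_{\es}=\Phi(\widehat v)$. There are two cases.

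Suppose first that $z_{\es}(s)\neq0$ for some $s\neq\es$, and put $j:=s(0)$. The claim with $N=\{0\}$ gives $T_i+1\preceq T/s\preceq T_j$. Then $j\neq i$ by Lemma \ref{basic}(e), and we obtain a morphism $T_i\to T_j$ by Lemma \ref{basic}(a).

Otherwise, (G2) shows that $z_{\es}=\widehat w$ for some $w\in D[p]$, and $w\notin D_i$ by the choice of $v$. The claim with $N=D_i$ and $s=\es$ gives a morphism $f:X\to T$. Writing $f(\langle i\rangle)=\langle j\rangle$, we have $z_{\langle i\rangle}(\langle j\rangle)\notin D_i$. Thus $j\neq i$ by (G1), and $f$ induces a morphism $T_i\to T_j$.

For (b), tameness for $D_1=E\oplus\{0\}$ and for $D_0$ gives endomorphisms $\psi,\psi'$ of $E[p]$ with $\Phi(\widehat{(e,e')})=\widehat{(\psi e,\psi'e')}$. Tameness for $D_i$ with $i\geq2$ then says that $\psi'\rho_i=\rho_i\psi$ on $E[p]$. The case $i=2$ gives $\psi=\psi'$, so $\Phi^*:=\psi$ is as required.
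\end{proof}

\subsection{Leavitt rings}\label{sleavitt}
We shall obtain $E$ from one of the rings introduced by Leavitt \cite{leavitt}. Since their basic property is needed in $\RCA$, we give a concrete description and an elementary proof.

Fix $r\geq1$ and put $q:=r+1$. In this section, a \emph{word} is a finite sequence over $\{0,\dots,r\}$, and juxtaposition denotes concatenation. Let $W$ be the free abelian group on the set of words. For words $\sigma$ and $\tau$, let $[\sigma,\tau]$ be the endomorphism of $W$ that sends each word $\tau\nu$ to $\sigma\nu$ and sends all words not beginning with $\tau$ to $0$. The composition of two such maps is zero or again of this form.

An \emph{expression} is a finite $\Z$-linear combination of maps $[\sigma,\tau]$. It has \emph{size at most $d$} if all words occurring in it have length at most $d$. Such an expression $\lambda$ changes the length of words by at most $d$, and
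\begin{equation}\label{suffix}
\lambda(\tau\nu)=\lambda(\tau)\nu\qquad\text{whenever }|\tau|\geq d,
\end{equation}
where appending $\nu$ is extended linearly to $W$.

We identify two expressions if they agree on all sufficiently long words. By \eqref{suffix} this relation is decidable, as it suffices to inspect the words of length $d$. It is compatible with addition and composition, so we obtain a computable torsion-free ring $\Lambda$. Again by \eqref{suffix}, an expression of size at most $d$ lies in $p^n\Lambda$ if and only if it maps all words of length $d$ into $p^nW$. In that case it maps all longer words into $p^nW$ as well.

The ring $\Lambda$ is generated by the $2q$ elements $\xi_i:=[\langle i\rangle,\es]$ and $\eta_i:=[\es,\langle i\rangle]$ for $i\leq r$. They satisfy
\begin{equation}\label{rel}
\eta_i\xi_i=1,\qquad\eta_i\xi_j=0\quad(i\neq j),\qquad\xi_0\eta_0+\dots+\xi_r\eta_r=1.
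\end{equation}
The next lemma is due to Leavitt. The proof is a codimension count in the spirit of the Schreier--Lewin formula (compare \cite{RR}).

\begin{lem}[$\RCA$]\label{leav}
Let $p$ be prime and let $a,b\geq1$. Let $u$ be a $b\times a$ matrix and $v$ an $a\times b$ matrix over $\Lambda$, such that $vu$ and $uv$ are identity matrices modulo $p\Lambda$. Then $a\equiv b\pmod r$.
\end{lem}
\begin{proof}
Represent the entries by expressions, and choose $d$ such that all entries of $u$, $v$, $uv$, and $vu$ have size at most $d$. Let $U_n\subseteq(W/pW)^a$ and $V_n\subseteq(W/pW)^b$ be the $\F_p$-spaces of tuples that involve only words of length at least $n$. We view $u$ and $v$ as linear maps between $U_0$ and $V_0$. Then $vu$ is the identity on $U_d$ and $uv$ is the identity on $V_d$. In particular, $u$ is injective on $U_d$. Since $v(V_{n+d})\subseteq U_n$, we also have
\[
V_{2d}\subseteq u(U_d)\qquad\text{and}\qquad V_{2d+1}\subseteq u(U_{d+1}).
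\]
All codimensions below may thus be computed in the finite space $V_0/V_{2d+1}$.

Let $e:=\dim V_0/u(U_d)$. By injectivity,
\[
\dim V_0/u(U_{d+1})=e+\dim U_d/U_{d+1}=e+aq^d.
\]
On the other hand, sorting words by their last letter identifies $V_1$ with $(V_0)^q$ and $U_{d+1}$ with $(U_d)^q$. By \eqref{suffix}, the space $u(U_{d+1})$ lies in $V_1$ and is identified with $(u(U_d))^q$. Hence
\[
\dim V_0/u(U_{d+1})=\dim V_0/V_1+qe=b+qe.
\]
We conclude that $aq^d-b=re$. As $q\equiv1\pmod r$, the lemma follows.
\end{proof}

\subsection{The reversal}\label{sreversal}
We now put the pieces together.
\begin{thm}[$\RCA$]\label{core}
Let $p$ be prime, let $r\geq1$, and let $\bS$ be an instance. There are a reduced $p$-group $G$ and an isomorphism $G\to G^{r+1}$, both computable from $\bS$, with the following property. If $a,b\geq1$ and $a\not\equiv b\pmod r$, then any isomorphism $G^a\to G^b$ computes, together with $\bS$, a bound for $\bS$.
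\end{thm}
\begin{proof}
Let $\Lambda$ be as in Section \ref{sleavitt} and put $E:=\Lambda[1/p]/\Lambda$. Its elements are represented by fractions $\lambda/p^n$. Equality is decidable because membership in $p^n\Lambda$ is. Thus $E$ is a computable divisible $p$-group on which $\Lambda$ acts from both sides. The map $\lambda\mapsto\lambda/p$ identifies $\Lambda/p\Lambda$ with $E[p]$ and respects both actions.

Put $k:=2r+5$ and let $\rho_3,\dots,\rho_{k-1}$ be the \emph{right} multiplications on $E$ by the $2r+2$ generators $\xi_i,\eta_i$. Let $T_0,\dots,T_{k-1}$ be given by Theorem \ref{anti}, and let $G$ be the group from Definition \ref{G}. It is reduced by Theorem \ref{tame}.

\emph{Left} multiplication by $\lambda\in\Lambda$ commutes with each $\rho_i$ and so maps each $D_i$ into itself. Hence $(\lambda x)(t):=\lambda\cdot x(t)$ makes $G$ a left $\Lambda$-module. By \eqref{rel}, the maps
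\[
x\mapsto(\eta_0x,\dots,\eta_rx)\qquad\text{and}\qquad(x_0,\dots,x_r)\mapsto\xi_0x_0+\dots+\xi_rx_r
\]
are mutually inverse isomorphisms between $G$ and $G^{r+1}$.

Now let $\Phi:G^a\to G^b$ be an isomorphism, where $a\not\equiv b\pmod r$. Write $\Phi$ and its inverse as matrices $(\Phi_{ij})$ and $(\Psi_{ji})$ of endomorphisms of $G$. All entries are computable from $\Phi$ and $\bS$.

Suppose that all entries are tame. By \eqref{star}, the matrices $(\Phi_{ij}^*)$ and $(\Psi_{ji}^*)$ of endomorphisms of $E[p]=\Lambda/p\Lambda$ are mutually inverse. Each of their entries $\psi$ is additive and commutes with right multiplication by the generators of $\Lambda$. Induction on the length of monomials gives $\psi(\lambda)=\psi(1)\lambda$ for all $\lambda$. Therefore $(\Phi^*_{ij}(1))$ and $(\Psi^*_{ji}(1))$ are mutually inverse matrices over $\Lambda/p\Lambda$, which contradicts Lemma \ref{leav}.

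So some entry is not tame. By Theorem \ref{tame}(a), we can compute a morphism $T_i\to T_j$ with $i\neq j$. By Theorem \ref{anti}, we can then compute a bound for $\bS$.
\end{proof}

\begin{cor}[$\RCA$]\label{period}
Suppose that $\ATR$ fails. For every prime $p$ and every $r\geq1$, there is a reduced $p$-group $G$ such that for all $a,b\geq1$, we have $G^a\cong G^b$ if and only if $a\equiv b\pmod r$.
\end{cor}
\begin{proof}
By Theorem \ref{bnc}, there is an instance without a bound. Let $G$ be the group that Theorem \ref{core} provides for it. Then $G^a\cong G^b$ implies $a\equiv b\pmod r$. Conversely, applying the isomorphism $G\to G^{r+1}$ to the first coordinate $l$ times gives $G^a\cong G^{a+lr}$. This map and its inverse are defined by primitive recursion.
\end{proof}

\section{From transfinite recursion to the test problems}\label{upper}
\subsection{Introduction}
We show that $\ATR$ proves $\KT_1$ and $\KT_2$ for all torsion groups. The divisible part of a group need not exist in this system. We avoid it by letting heights take values in a linear order that need not be well-founded. The tools are standard: pseudo-hierarchies (\cite[V.4]{simpson}), an axiomatic notion of height (compare \cite{richman}), and the Kaplansky--Mackey proof of Ulm's theorem (\cite{KM, kap}). The equivalences follow in Section \ref{sequiv}.

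\subsection{Heights in linear orders}
\begin{defi}
Let $J$ be a linear order with greatest element $\infty$, let $G$ be a $p$-group, and let $h:G\to J$. Put $G_a:=\{x:h(x)\geq a\}$ for $a\in J$. Put $G_{>a}:=\{x:h(x)>a\}$ for $a<\infty$, and $G_{>\infty}:=\{0\}$. We call $h$ a \emph{$J$-height} if
\begin{itemize}
\item[(H1)] $G_a$ is a subgroup for all $a\in J$,
\item[(H2)] $pG_a=G_{>a}$ for all $a<\infty$, and
\item[(H3)] $pG_\infty=G_\infty$.
\end{itemize}
In this case, the \emph{Ulm space} at $a\in J$ is the $\F_p$-space $U_a(G):=G_a[p]/G_{>a}[p]$. Its dimension is a natural number or infinite.
\end{defi}

\begin{lem}[$\ATR$]\label{height}
Let $K$ be a $p$-group with a finite sequence of endomorphisms $\phi_i$. There are $J$ and a $J$-height $h$ on $K$ such that $h(\phi_i(x))\geq h(x)$ for all $i$ and $x$.
\end{lem}
\begin{proof}
Let $\theta(L)$ be the following $\Sigma^1_1$-statement: $L$ is a linear order and, after adding a new greatest element $\infty$, there is $h:K\to L\cup\{\infty\}$ that satisfies (H1), (H2), and $h(\phi_i(x))\geq h(x)$ for all $i$ and $x$.

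We show that $\theta(L)$ holds for every well-order $L$. Define $K_a:=\bigcap_{b<a}pK_b$ by recursion along $L\cup\{\infty\}$, where the empty intersection is $K$. These sets decrease. By arithmetical transfinite induction, each is a subgroup that every $\phi_i$ maps into itself. If $a^+$ is the successor of $a\in L$, then $K_{a^+}=pK_a$. Suppose $x\notin K_\infty$, and let $c$ be least with $x\notin K_c$. There is $b<c$ with $x\notin pK_b$, so that $x\in K_b\setminus K_{b^+}$. Hence for every $x\in K$ there is a greatest $a$ with $x\in K_a$. Taking this $a$ as $h(x)$, we obtain $\theta(L)$.

By (F3), there is a linear order $L$ that has a descending sequence $(a_n)_{n\in\N}$ and satisfies $\theta(L)$, say with witness $h$. Put $I:=\{a\in L:(\forall n)(a<a_n)\}$ and $J:=I\cup\{\infty\}$. Define $h'(x):=h(x)$ if $h(x)\in I$, and $h'(x):=\infty$ otherwise. No $\phi_i$ lowers $h'$, and for $a\in I$ the sets $K_a$ and $K_{>a}$ are the same for $h$ and $h'$. Finally, $\{x:h'(x)=\infty\}$ is the increasing union of the subgroups $K_{a_n}$ defined by $h$. It satisfies (H3) because $K_{a_n}\subseteq K_{>a_{n+1}}=pK_{a_{n+1}}$. So $h'$ is the required $J$-height.
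\end{proof}

Next, we verify that the Kaplansky--Mackey argument makes no use of well-foundedness.

\begin{thm}[$\ACA$]\label{ulm}
Let $G$ and $H$ be $p$-groups with $J$-heights, both denoted by $h$. If $\dim U_a(G)=\dim U_a(H)$ for all $a\in J$, then $G\cong H$.
\end{thm}
\begin{proof}
Let $f:F\to F'$ be a height-preserving isomorphism between finite subgroups of $G$ and $H$. Let $x\in G\setminus F$ satisfy $px\in F$. We show that $f$ extends to such an isomorphism with domain $F+\langle x\rangle$. By arithmetical induction and symmetry, any element of $G$ can then be added to the domain and any element of $H$ to the range. A back-and-forth construction that starts from the zero subgroups and always takes the extension with least code then yields $G\cong H$.

By (H2) and (H3), we have $z\in pG_a$ if and only if $h(z)>a$ or $h(z)=\infty$. Moreover, $pG_{>a}=\bigcup_{b>a}pG_b$ for $a<\infty$, while $pG_{>\infty}=\{0\}$. The same holds in $H$. Hence, for all $a\in J$ and $z\in F$:
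\begin{equation}\label{transfer}
z\in pG_a\leftrightarrow f(z)\in pH_a\qquad\text{and}\qquad z\in pG_{>a}\leftrightarrow f(z)\in pH_{>a}.
\end{equation}

Replace $x$ by an element of maximal height in the finite set $x+F$, and put $a:=h(x)$. Then $x\in G_a\setminus(F+G_{>a})$, also when $a=\infty$. It suffices to find
\begin{equation}\label{goal}
y\in H_a\setminus(F'+H_{>a})\quad\text{with}\quad py=f(px).
\end{equation}
Indeed, $jx+c\mapsto jy+f(c)$, for $0\leq j<p$ and $c\in F$, is then an isomorphism extending $f$. For $0<j<p$, both $jx+c$ and $jy+f(c)$ have height $\min\{a,h(c)\}$.

\emph{Case 1: there is no $c\in F\cap G_a$ with $p(x+c)\in pG_{>a}$.} By \eqref{transfer}, there is $y\in H_a$ with $py=f(px)$. Suppose that $y+f(c)\in H_{>a}$ for some $c\in F$. Then $c\in G_a$ and $f(p(x+c))=p(y+f(c))\in pH_{>a}$. By \eqref{transfer}, this contradicts the case assumption. So $y$ satisfies \eqref{goal}.

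\emph{Case 2: there is such a $c$.} Replacing $x$ by $x+c$, which still lies in $G_a\setminus(F+G_{>a})$, we may assume that $px=pz$ with $z\in G_{>a}$. Put
\[
F^*:=\{c\in F\cap G_a:pc\in pG_{>a}\}.
\]
For $c\in F^*$, choose $c'\in G_{>a}$ with $pc'=pc$, and send $c$ to the class of $c-c'$ in $U_a(G)$. This class does not depend on $c'$. We obtain a homomorphism $F^*\to U_a(G)$ with kernel $F\cap G_{>a}$. Its image consists of the classes of the elements of $G_a[p]\cap(F+G_{>a})$. The image is a proper subspace, since $x-z$ lies in $G_a[p]$ but not in $F+G_{>a}$.

Define $(F')^*\to U_a(H)$ in the same way. By \eqref{transfer}, the map $f$ carries $F^*$ onto $(F')^*$, and it carries the first kernel onto the second. So the two images have the same finite dimension. As $\dim U_a(G)=\dim U_a(H)$, the second image is proper too. Thus there is $w\in H_a[p]\setminus(F'+H_{>a})$. By \eqref{transfer}, there is $z'\in H_{>a}$ with $pz'=f(px)$. Now $y:=w+z'$ satisfies \eqref{goal}.
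\end{proof}

\subsection{Equivalences}\label{sequiv}
We can now prove the main result.
\begin{thm}[$\RCA$]\label{main}
For any prime $p$, the following are equivalent.
\begin{enumerate}
\item The system $\ATR$.
\item Let $G,H$ be torsion groups and let $n\geq1$. If each of $G^n$ and $H^n$ is isomorphic to a direct summand of the other, then $G\cong H$.
\item The statement $\KT_1$ for torsion groups.
\item The statement $\KT_2$ for torsion groups.
\item The statement $\KT_1$ for reduced $p$-groups.
\item The statement $\KT_2$ for reduced $p$-groups.
\item Every reduced $p$-group $G$ with $G\cong G^3$ satisfies $G\cong G^2$.
\end{enumerate}
\end{thm}
\begin{proof}
First of all, we derive (b) from (a). Suppose that $G$ and $H$ are $\ell$-groups for some prime $\ell$. The hypothesis of (b) provides homomorphisms $\alpha,\delta:G^n\to H^n$ and $\beta,\gamma:H^n\to G^n$ with $\beta\alpha=\mathrm{id}$ and $\delta\gamma=\mathrm{id}$. View their $4n^2$ matrix entries as endomorphisms of $K:=G\oplus H$, and apply Lemma \ref{height} to these and to the two projections. The resulting $J$-height restricts to $J$-heights on $G$ and $H$, since a solution in $K$ of $\ell y=x$ can be projected to the summand containing $x$ without lowering its height.

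A homomorphism that does not lower heights induces linear maps between the Ulm spaces, compatibly with sums and compositions. For every $a\in J$, we thus obtain linear injections from $U_a(G)^n$ into $U_a(H)^n$ and back. Hence $\dim U_a(G)=\dim U_a(H)$, and $G\cong H$ by Theorem \ref{ulm}.

For arbitrary torsion groups, the hypothesis of (b) passes to the $\ell$-primary components. These are therefore isomorphic for every prime $\ell$. By (F5) there is a sequence of such isomorphisms, and its direct sum is an isomorphism $G\to H$.

Secondly, (b) implies (c) and (d), by taking $n=1$ and $n=2$. Items (e) and (f) are special cases of (c) and (d).

Thirdly, let $G$ be a reduced $p$-group with $G\cong G^3$, and put $H:=G^2$, which is also reduced. Each of $G$ and $H$ is isomorphic to a direct summand of the other, and $G\oplus G\cong G^3\oplus G\cong H\oplus H$. So each of (e) and (f) implies (g).

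Finally, (g) implies (a) by Corollary \ref{period} with $r=2$.
\end{proof}

Since Theorem \ref{core} is effective, it also has consequences for computable algebra. Note that the groups below are isomorphic to their squares by Theorem \ref{main}.
\begin{cor}\label{comp}
Let $p$ be prime.
\begin{enumerate}
\item For every computable ordinal $\alpha$, there is a computable reduced $p$-group $G$ that is computably isomorphic to $G^3$, such that every isomorphism $G\to G^2$ computes $\emptyset^{(\alpha)}$.
\item There is a computable $p$-group $G$ that is computably isomorphic to $G^3$, such that no isomorphism $G\to G^2$ is hyperarithmetical.
\end{enumerate}
\end{cor}
\begin{proof}
For (a), take a computable well-order $L$ whose jump hierarchy over $\emptyset$ computes $\emptyset^{(\alpha)}$. Apply Theorem \ref{core} with $r=2$ to the instance from Lemma \ref{jump}.

For (b), let $L$ be a computable ill-founded linear order with no hyperarithmetical descending sequence (\cite{harrison}). A jump hierarchy along $L$ computes every hyperarithmetical set (see \cite[VIII.3]{simpson}), and so is not hyperarithmetical. The hyperarithmetical sets form an $\omega$-model of $\ACA$ in which $L$ is a well-order. Apply Lemma \ref{jump} and Theorem \ref{core} inside this model, with $Z=\emptyset$ and $r=2$. We obtain a computable $p$-group $G$ and a computable isomorphism $G\to G^3$. If the model contained an isomorphism $G\to G^2$, it would contain a jump hierarchy along $L$.
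\end{proof}

\section{Conclusion}
\subsection{Future research}
We mention three questions that are not answered here.

First of all, the groups in Theorem \ref{core} have non-zero elements of infinite height. What is the strength of $\KT_1$ and $\KT_2$ for $p$-groups without such elements, or for $p$-groups of a fixed Ulm length?

Secondly, Ulm's theorem extends to certain mixed groups of torsion-free rank one (\cite{KM}). Does $\ATR$ suffice for the corresponding test problems?

Thirdly, Corollary \ref{comp}(b) suggests a question about uniform computational content. What is the Weihrauch degree of finding an isomorphism $G\to H$ from an isomorphism $G^2\to H^2$, for $p$-groups that need not be reduced?

\subsection{An overview}
Writing `tor' for torsion groups and `red' for reduced $p$-groups, we have established the following cycle over $\RCA$, for $i=1,2$:
\[
\ATR\to\KT_i^{\mathrm{tor}}\to\KT_i^{\mathrm{red}}\to\big[G\cong G^3\to G\cong G^2\big]^{\mathrm{red}}\to\BNCt\to\ATR.
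\]
The fourth implication is Theorem \ref{core} with $r=2$. Of the two strong ingredients in the textbook solution of the test problems, the divisible part can thus be avoided, while transfinite recursion cannot.

\end{document}
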